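\documentclass[12pt,fleqn]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cN}{\mathcal N}
\newcommand{\sub}{\subseteq}

\begin{document}
\baselineskip=17pt

\title[Marde\v{s}i\'c conjecture by cancellation]{Marde\v{s}i\'c conjecture and cancellation\\ of nonmetrizable factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 54F05; secondary 54B10, 54E35.}
\keywords{Compact line, continuous image, product, countable network.}

\begin{abstract}
We give a short elementary proof of the Marde\v{s}i\'c conjecture, first established by Mart\'{\i}nez-Cervantes and Plebanek. It rests on a cancellation property: if $X$ and $Y$ are compact, $X$ is not metrizable, and $X\times Y$ is a continuous image of a product of $d$ compact lines, then $Y$ is a continuous image of a product of $d-1$ compact lines (and is finite when $d=1$).
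\end{abstract}

\maketitle

\section{Introduction}\label{i}

A \emph{compact line} is a linearly ordered set which is compact in its order topology. Space-filling maps defined on compact lines are a metrizable phenomenon: by a theorem of Treybig \cite{Trey64}, obtained also by Ward, two infinite compact spaces must both be metrizable if some compact line maps continuously onto their product. Bula, D\k{e}bski and Kulpa \cite{BDK81} found a short proof of this fact.

Marde\v{s}i\'c \cite{Mard70} conjectured the following extension and verified it when all the spaces $K_j$ are separable. Avil\'es \cite{Avil09} proved the variant in which the conclusion has `separable' in place of `metrizable'. The conjecture was settled by Mart\'{\i}nez-Cervantes and Plebanek \cite{MCP19}.

\begin{theorem}[Mart\'{\i}nez-Cervantes and Plebanek]\label{i:1}
Let $d,s\ge 1$, let $L_1,\ldots,L_d$ be compact lines and let $K_1,\ldots,K_{d+s}$ be infinite compact spaces. If there is a continuous surjection
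\[ L_1\times\dots\times L_d\to K_1\times\dots\times K_{d+s},\]
then at least $s+1$ of the spaces $K_j$ are metrizable.
\end{theorem}

The proof in \cite{MCP19} introduces an invariant, the free dimension, and determines how it behaves under products and continuous images. The invariant is then bounded from below by means of $\omega_1$-sequences of continuous functions, Ramsey's theorem and an asymptotic count of the members of closed covers.

The proof given here uses only compactness and Urysohn's lemma. We remove the nonmetrizable factors one at a time, showing that each of them uses up one compact line.

The idea is already visible for $d=1$. Let a compact line $L$ map onto $X\times Y$, where $Y$ is infinite. The preimages of the sets $X\times\{y\}$ are infinitely many disjoint closed subsets of $L$, each mapping onto $X$. Given $n$ closed intervals, one of these subsets avoids all $2n$ endpoints, so the trace of the intervals on it does not change when the endpoints move slightly. Since $L^{2n}$ is compact, finitely many traces take care of all choices of $n$ intervals. As $n$ varies, the images of these traces form a countable network in $X$, so $X$ is metrizable. For general $d$, intervals become boxes and endpoints become hyperplanes. Section \ref{b} sets up the notation and Section \ref{c} contains the proof.

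The closest earlier statement to our cancellation property seems to be due to Ishiu \cite{Ishiu}: if a countably compact subspace of a product of $d$ compact lines maps continuously onto a product of $d$ \emph{nonseparable} Hausdorff spaces, then each of these spaces is a continuous image of a countably compact GO-space. Working with finite families of boxes, and grouping such families by their size, is a device already present in \cite{Avil09} and \cite{MCP19}. Our comparison with \cite{BDK81, Ishiu, Mard70} concerns their stated results only, not their proofs.

\section{Boxes and hyperplanes}\label{b}

All spaces are Hausdorff, and all factors of products are nonempty. Fix $d\ge 1$ and a product $L=L_1\times\dots\times L_d$ of compact lines, with projections $\pi_i:L\to L_i$.

A \emph{hyperplane} is a set of the form $\{p\in L: p_i=c\}$, where $i\le d$ and $c\in L_i$. A \emph{box} is a (possibly empty) set of the form
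\[ [a,b]=\{p\in L: a_i\le p_i\le b_i \mbox{ for every } i\le d\}, \quad\mbox{where } a,b\in L.\]
Boxes are closed. Every point of a compact line has a neighbourhood base of closed intervals, so every point of $L$ has a neighbourhood base of boxes.

We parametrize the unions of $n$ boxes by the compact space $L^{2n}$. For a tuple $t=(a^1,b^1,\ldots,a^n,b^n)\in L^{2n}$ put
\[ B(t)=\bigcup_{k\le n}[a^k,b^k],\qquad H(t)=\bigcup_{k\le n}\,\bigcup_{i\le d}\big\{p\in L: p_i=a^k_i \mbox{ or } p_i=b^k_i\big\}.\]
Thus $H(t)$ is a finite union of hyperplanes.

\begin{lemma}\label{b:1}
Let $t\in L^{2n}$ and let $F\sub L$ be a closed set disjoint from $H(t)$. Then $t$ has an open neighbourhood $U\sub L^{2n}$ such that $B(t')\cap F=B(t)\cap F$ for every $t'\in U$.
\end{lemma}

\begin{proof}
Let $c\in L_i$ be one of the $2nd$ entries $a^k_i,b^k_i$ of $t$. The compact set $\pi_i[F]$ does not contain $c$, so it misses some open convex set $I\sub L_i$ containing $c$. If $p\in F$, then $p_i$ lies either below all points of $I$ or above all of them. Hence moving $c$ within $I$ does not affect its comparison with $p_i$. These comparisons decide whether $p\in B(t)$, so we can take for $U$ the product of the $2nd$ sets $I$.
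\end{proof}

\section{Cancellation of nonmetrizable factors}\label{c}

Everything will follow from the next result.

\begin{theorem}\label{c:1}
Let $L$ be a product of $d\ge 1$ compact lines, let $X,Y$ be compact spaces and let $(u,v):L\to X\times Y$ be a continuous surjection. If $X$ is not metrizable, then $Y=v[H]$ for some finite union $H$ of hyperplanes.
\end{theorem}

Recall that a family $\cN$ of subsets of $X$ is a \emph{network} if for every open $V\sub X$ and every $x\in V$ there is $N\in\cN$ with $x\in N\sub V$. We need a standard case of Arhangel'ski\u{\i}'s theorem on networks \cite[Theorem 3.1.19]{Eng89}, whose proof we include.

\begin{lemma}\label{c:2}
A compact space $X$ with a countable network of closed sets is metrizable.
\end{lemma}

\begin{proof}
For each pair of disjoint members of the network choose a continuous function $X\to[0,1]$ equal to $0$ on one and to $1$ on the other. Distinct points have disjoint neighbourhoods, so they lie in disjoint members of the network. Therefore these countably many functions separate points, and they embed $X$ into $[0,1]^\omega$.
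\end{proof}

\begin{proof}[Proof of Theorem \ref{c:1}]
Suppose that no such $H$ exists. For every $n\ge 1$ and $t\in L^{2n}$ pick $y_t\in Y\setminus v[H(t)]$ and put $F_t=v^{-1}(y_t)$. The set $F_t$ is closed and disjoint from $H(t)$, so Lemma \ref{b:1} gives an open neighbourhood $U_t$ of $t$ such that
\begin{equation}\label{c:eq}
B(t')\cap F_t=B(t)\cap F_t \quad\mbox{for every } t'\in U_t.
\end{equation}
By compactness, there is a finite set $D_n\sub L^{2n}$ such that the sets $U_t$, $t\in D_n$, cover $L^{2n}$. Then
\[ \cN=\big\{u[B(t)\cap F_t]: t\in D_n,\ n\ge 1\big\}\]
is a countable family of closed subsets of $X$. We check that it is a network.

Let $x\in V$, where $V\sub X$ is open. The compact set $u^{-1}(x)$ is covered by finitely many boxes contained in the open set $u^{-1}[V]$. In other words, there are $n$ and $t'\in L^{2n}$ with
\[ u^{-1}(x)\sub B(t')\sub u^{-1}[V].\]
Take $t\in D_n$ such that $t'\in U_t$. Since $(u,v)$ is onto, some $p\in L$ is mapped to $(x,y_t)$, and this $p$ belongs to $B(t')\cap F_t$. Hence
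\[ x\in u[B(t')\cap F_t]\sub V,\]
and the set in the middle belongs to $\cN$ by \eqref{c:eq}.

By Lemma \ref{c:2}, $X$ is metrizable, a contradiction.
\end{proof}

\begin{corollary}\label{c:3}
Let $X,Y$ be compact spaces, with $X$ not metrizable, such that $X\times Y$ is a continuous image of a product of $d$ compact lines. If $d=1$, then $Y$ is finite. If $d\ge 2$, then $Y$ is a continuous image of a product of $d-1$ compact lines.
\end{corollary}

\begin{proof}
Write the surjection as $(u,v)$. By Theorem \ref{c:1}, $Y=v[H_1\cup\dots\cup H_r]$ for some hyperplanes $H_k$. If $d=1$, these are singletons, so $Y$ is finite.

If $d\ge 2$, each $H_k$ is homeomorphic to a product $M_{k,1}\times\dots\times M_{k,d-1}$ of compact lines. Let $M_i$ be the compact line obtained by placing disjoint copies of $M_{1,i},\ldots,M_{r,i}$ one after another. Each copy has a first and a last element, so it is clopen in $M_i$. Consequently, $M=M_1\times\dots\times M_{d-1}$ contains pairwise disjoint clopen copies of $H_1,\ldots,H_r$. The map $M\to Y$ which is given by $v$ on these copies and is constant elsewhere is a continuous surjection.
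\end{proof}

\begin{proof}[Proof of Theorem \ref{i:1}]
If at most $s$ of the spaces $K_j$ are metrizable, then $d$ of them, say $K_1,\ldots,K_d$, are not. Applying Corollary \ref{c:3} $d$ times, with $X=K_1,\ldots,K_d$ in turn, we conclude that $K_{d+1}\times\dots\times K_{d+s}$ is finite, a contradiction.
\end{proof}

We finish with two remarks on the scope of the argument.

\begin{remark}
Suppose that a product of $d$ compact lines maps continuously onto a product of $d$ nonmetrizable compact spaces. Cancelling all factors but one, we see that each factor is a continuous image of a single compact line. Thus, for maps defined on the whole product, nonseparability in Ishiu's theorem can be weakened to nonmetrizability.
\end{remark}

\begin{remark}
The free dimension is also applied in \cite{MCP19} to Stone spaces of certain Boolean algebras, such as initial chain algebras. Our argument bypasses that invariant and does not reprove those further results.
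\end{remark}

\end{document}
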